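# Filter-Laver measurability at the second projective level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize $\Sigma^1_2$- and $\Delta^1_2$-measurability for the forcing $\mathbb L_{F^+}$, for every $\Sigma^1_2$ filter $F$, and show that the two can differ for an $F_\sigma$ filter. This answers both parts of Khomskii's closing question. We also show that $\Sigma^1_2$-measurability has the strength of an inaccessible cardinal for some $\Sigma^0_4$ filter, but for no $\Pi^0_4$ filter. Finally, we extend Khomskii's two characterizations for $\mathbb L_F$ beyond analytic filters.

## 1. Background and results

### Notation

Filters are proper, live on a countably infinite set, and contain all cofinite sets. We write $F^-$ for the dual ideal and $F^+$ for the family of *positive* sets, those not in $F^-$. All pointclasses are boldface.

The poset $\mathbb L_F$ (respectively $\mathbb L_{F^+}$) consists of the trees $T\subseteq\omega^{<\omega}$ such that $\operatorname{Succ}_T(s)=\{n:s^\frown n\in T\}$ lies in $F$ (respectively $F^+$) for every $s\in T$ above the stem. "Above the stem" includes the stem itself. The order is inclusion, and $T_s$ is the tree of nodes of $T$ comparable with $s$.

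Let $\mathbb P$ be either poset. A set $A\subseteq\omega^\omega$ is:

- *nowhere dense* if every $T\in\mathbb P$ has an $S\le T$ with $[S]\cap A=\emptyset$;
- *small* if it is a countable union of nowhere dense sets;
- *measurable* if every $T\in\mathbb P$ has an $S\le T$ with $[S]\setminus A$ or $[S]\cap A$ small.

The statement $\Gamma(\mathbb P)$ says that all sets in $\Gamma$ are measurable.

A sequence $(Y_n)$ of sets **converges over** a model $M$ if, for each $a\in F\cap M$, we have $Y_n\subseteq a$ for all but finitely many $n$. Each of the following statements is understood to begin with "for every real $r$".

- $\mathsf{Inacc}$: $\omega_1^{L[r]}<\omega_1$.
- $\mathsf{Dom}$: there is a dominating real over $L[r]$.
- $\mathsf{Coh}$: there is a Cohen real over $L[r]$.
- $\mathsf{Sep}(F)$: some set $C$ is almost contained in each member of $F\cap L[r]$ and has infinite intersection with each member of $F^+\cap L[r]$.
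- $\mathsf{Pt}(F)$: for every $X\in F^+$, some sequence of **one-element** subsets of $X$ converges over $L[r]$.
- $\mathsf{Pos}(F)$: for every $X\in F^+$, some sequence of **positive** subsets of $X$ converges over $L[r]$.

Thus $\mathsf{Pt}(F)$ says that $F\cap L[r]$ has an infinite pseudointersection inside every positive set.

### Best previously known results

Brendle and Löwe [BL] treated Laver and Hechler forcing. In particular, for Laver forcing they proved $\Delta^1_2(\mathbb L)\Leftrightarrow\Sigma^1_2(\mathbb L)\Leftrightarrow\mathsf{Dom}$. Building on Ikegami [Ik], Miller [Mi] and Hrušák–Minami [HM], Khomskii [Kh, Theorems 5.7, 5.15, 5.16] proved the following for **analytic** $F$.

- **(K1)** $\Sigma^1_2(\mathbb L_F)\Leftrightarrow\mathsf{Inacc}$.
- **(K2)** $\Delta^1_2(\mathbb L_F)\Leftrightarrow\mathsf{Dom}\wedge\mathsf{Coh}\wedge\mathsf{Sep}(F)$.
- **(K3)** $\Delta^1_2(\mathbb L_{F^+})$ implies $\mathsf{Dom}$ together with the case $X=\omega$ of $\mathsf{Pt}(F)$. The converse holds if $F$ is *K-uniform*, meaning that $F{\restriction}X\le_K F$ for all $X\in F^+$.

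He also proved $\Gamma(\mathbb L_F)\Rightarrow\Gamma(\mathbb L_{F^+})$ for K-uniform $F$.

For $\Sigma^1_2(\mathbb L_{F^+})$ he had only the abstract reformulation in terms of quasi-generic reals. His Question 5.17 asks for a combinatorial characterization, and whether the statement is equivalent to $\Delta^1_2(\mathbb L_{F^+})$. (The second part is printed with $\Sigma^1_2(\mathbb L_F)$, apparently a misprint. We refute both readings.)

I know of no later work that improves (K1)–(K3) or answers this question. The later work on these trees that I recall, such as that of Cieślak and Martínez-Celis, concerns cardinal invariants. This assessment and the references are from memory.

### New results

**Theorem A.** Let $F$ be a filter.

1. If $F$ is $\Sigma^1_2$, then $\ \Sigma^1_2(\mathbb L_{F^+})\Leftrightarrow\mathsf{Dom}\wedge\mathsf{Pos}(F)$.
2. If $F$ is $\Sigma^1_2$, then $\ \Delta^1_2(\mathbb L_{F^+})\Leftrightarrow\mathsf{Dom}\wedge\mathsf{Pt}(F)$.
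3. If $F$ is $\Delta^1_2$, then $\ \Delta^1_2(\mathbb L_F)\Leftrightarrow\mathsf{Dom}\wedge\mathsf{Coh}\wedge\mathsf{Sep}(F)$.
4. If $F$ is in the $\sigma$-algebra generated by the $\Sigma^1_2$ sets, then $\ \Sigma^1_2(\mathbb L_F)\Leftrightarrow\mathsf{Inacc}$.

Part 1 is the missing characterization, and part 2 needs no uniformity assumption. Both are new already for Borel filters. Parts 3 and 4 extend (K2) and (K1).

**Theorem B.**

1. There is a $\Sigma^0_4$ filter $F$ for which $\Sigma^1_2(\mathbb L_{F^+})\Leftrightarrow\mathsf{Inacc}$.
2. This complexity is optimal: $\mathfrak p>\aleph_1$ implies $\Sigma^1_2(\mathbb L_{F^+})$ for every $\Pi^0_4$ filter. It also implies $\Delta^1_2(\mathbb L_F)$ and $\Delta^1_2(\mathbb L_{F^+})$ for every $\Delta^1_2$ filter.
3. In a forcing extension of $L$, $\Delta^1_2(\mathbb L_{F^+})$ holds and $\Sigma^1_2(\mathbb L_{F^+})$ fails, both for the density filter and for the $F_\sigma$ filter dual to $\{A:|A\cap n|=O(\sqrt n)\}$.
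4. In the same extension, the converse in (K3) fails for some $F_\sigma$ filter. So the quantifier over $X$ in $\mathsf{Pt}(F)$ is necessary.

**Theorem C.** Let $\Gamma$ be closed under preimages by Borel maps, as $\Sigma^1_n$, $\Pi^1_n$ and $\Delta^1_n$ are. Then $\Gamma(\mathbb L_F)\Rightarrow\Gamma(\mathbb L_{F^+})$ for every filter $F$.

## 2. Standard facts

"Borel" and "analytic" always refer to the usual topology. We freely use Shoenfield absoluteness, $\Sigma^1_2$ uniformization, and the boundedness theorem for the set $\mathrm{WO}\subseteq2^\omega$ of codes of countable ordinals. Facts (F1) and (F2) are from [Kh, §2].

**(F1)** The sets $[T]$, $T\in\mathbb L_F$, form a base of a Baire topology $\tau_F$ refining the usual one. For $\mathbb L_F$, small means $\tau_F$-meager, and measurable means having the $\tau_F$-Baire property. Since $\mathbb L_F$ is ccc, each small set lies in a small Borel set, and each measurable set differs from a Borel set by a small set.

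**(F2)** For $\mathbb L_{F^+}$, small sets are nowhere dense, and the measurable sets form a $\sigma$-algebra containing the Borel sets. If $A$ is measurable, every $T$ has an $S\le T$ with the same stem such that $[S]\subseteq A$ or $[S]\cap A=\emptyset$.

For either poset, it follows that a measurable non-small set contains a non-small Borel set.

Let $\Phi$ be the set of maps $\varphi:\omega^{<\omega}\to F$, and put
$$N_\varphi=\{x:\exists^\infty n\ \ x(n)\notin\varphi(x{\restriction}n)\}.$$
Intersecting successor sets with the values of $\varphi$ shows that $N_\varphi$ is nowhere dense for both posets.

**(F3)** (Miller [Mi]; see [Kh, Theorem 3.6].) For every filter $F$ and analytic set $A$, either $A\subseteq N_\varphi$ for some $\varphi\in\Phi$, or $[S]\subseteq A$ for some $S\in\mathbb L_{F^+}$.

**(F4)** If $F$ is in the $\sigma$-algebra generated by the $\Sigma^1_2$ sets, then $F\cap M\in M$ for every $M=L[r]$ containing a certain fixed real.

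Indeed, $F=\{a:\{n:(n,a)\in P\}\in B\}$ for some $\Sigma^1_2$ set $P$ and Borel set $B$. This definition is absolute to any $L[r]$ containing its parameters.

Whenever $F\cap M\in M$, it is a filter in $M$. Its positive sets and its two posets, as computed in $M$, are $F^+\cap M$, $\mathbb L_F\cap M$ and $\mathbb L_{F^+}\cap M$.

**(F5)** If $M=L[r]$ and $\omega_1^M=\omega_1$, every $\Sigma^1_2$ set with parameter in $M$ is a union of Borel sets coded in $M$. This is the usual decomposition into $\aleph_1$ Borel sets.

## 3. Tools for arbitrary filters

### Proof of Theorem C

Assume $\Gamma(\mathbb L_F)$, and fix $A\in\Gamma$ and $T\in\mathbb L_{F^+}$. Define $e:\omega^{<\omega}\to T$ by discarding the entries that would leave $T$:
$$e(\emptyset)=\operatorname{stem}(T),\qquad e(s^\frown n)=\begin{cases}e(s)^\frown n&\text{if }e(s)^\frown n\in T,\\ e(s)&\text{otherwise.}\end{cases}$$
Every member of $F$ meets $\operatorname{Succ}_T(e(s))$, so the Borel set $G=\{x:|e(x{\restriction}n)|\to\infty\}$ is $\tau_F$-comeager. Put $f(x)=\bigcup_ne(x{\restriction}n)$ on $G$, and let $f$ be constant off $G$.

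Since $f^{-1}[A]\in\Gamma$, some $\tau_F$-nonmeager Borel set $B\subseteq G$ is contained in or disjoint from $f^{-1}[A]$. The analytic set $f[B]\subseteq[T]$ is then contained in or disjoint from $A$.

For $x\in G$, each entry of $f(x)$ beyond the stem is some $x(n)$ appended to $e(x{\restriction}n)$, and different entries come from different $n$. Hence $f[B]\subseteq N_\varphi$ would imply $B\subseteq N_{\varphi\circ e}$, which is impossible for $\varphi\in\Phi$. By (F3), there is $S\in\mathbb L_{F^+}$ with $[S]\subseteq f[B]$. Then $S\le T$, and $[S]$ is contained in or disjoint from $A$. ∎

### Three lemmas

The first lemma adapts the boundedness argument of [Ik]. It requires no definability of the poset.

**Lemma 1.** Let $\mathbb P$ be $\mathbb L_F$ or $\mathbb L_{F^+}$. Let $Q\subseteq L[r]$ be a $\Sigma^1_2$ set of reals, and let $E$ be a Borel relation whose sections $E_q\subseteq\omega^\omega$ are small for $q\in Q$. Put $E^*=\bigcup_{q\in Q}E_q$.

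(a) If $\Delta^1_2(\mathbb P)$ holds, every Borel subset of $E^*$ is small.

(b) If $\Sigma^1_2(\mathbb P)$ holds, $E^*$ is small.

*Proof.* Since $E^*$ is $\Sigma^1_2$, (b) follows from (a). For (a), suppose $B\subseteq E^*$ is Borel and not small. The relation
$$x\in B\ \wedge\ w\in\mathrm{WO}\ \wedge\ \exists q\in Q\cap L_{|w|}[r]\ (x\in E_q)$$
is $\Sigma^1_2$ and has domain $B$. Uniformize it by a function $g:B\to\mathrm{WO}$ with $\Sigma^1_2$ graph. The sets $A_n=\{x\in B:g(x)(n)=1\}$ are $\Delta^1_2$, hence measurable.

We find a non-small Borel set $B'\subseteq B$ on which $g$ is Borel. For $\mathbb L_F$, remove from $B$ a small Borel set outside which each $A_n$ agrees with a Borel set.

For $\mathbb L_{F^+}$, start with a condition whose branches lie in $B$, with stem of length $l$. At step $n$, use (F2) above each node $s$ of length $l+n$ to decide membership in $A_n$, keeping $s$ as stem. Each level eventually stabilizes, so the intersection $S$ of these trees is a condition. The map $g$ is continuous on $B'=[S]$.

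In both cases $g[B']$ is an analytic subset of $\mathrm{WO}$, so it is bounded by some $\gamma<\omega_1$. Then $B'$ is covered by the countably many small sets $E_q$ with $q\in Q\cap L_\gamma[r]$, a contradiction. ∎

The next lemma uses the classical alternating-intervals construction of a non-Ramsey set from an ultrafilter. Let $W_F$ be the set of strictly increasing $x\in\omega^\omega$ with $\bigcup_n[x(2n),x(2n+1))\in F$. It is the preimage of $F$ under a continuous map with closed domain.

**Lemma 2.** If $W_F$ is $\mathbb L_{F^+}$-measurable, there are pairwise disjoint finite sets $J_k$ ($k\in\omega$) such that every union of infinitely many of them is positive.

*Proof.* Choose $T\in\mathbb L_{F^+}$ consisting of strictly increasing sequences, with $[T]$ contained in or disjoint from $W_F$. Choose $m_0<m_1<\cdots$ so that each $s\in T$ above the stem with all entries below $m_j$ has a successor in $[m_j,m_{j+1})$. This is possible because there are only finitely many such $s$. Put $J_k=[m_{2k},m_{2k+2})$.

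Suppose some $a\in F$ misses infinitely many $J_k$. Any $s\in T$ above the stem can be extended to a branch $x$ by repeatedly appending two entries that lie in a single $J_k$ missed by $a$.

If $|s|$ is even, then $\bigcup_n[x(2n),x(2n+1))$ is almost disjoint from $a$, so $x\notin W_F$. If $|s|$ is odd, this union almost contains $a$, so $x\in W_F$. This contradicts the choice of $T$. ∎

The third lemma is the rank analysis of Baumgartner and Dordal [BD]. For $D\subseteq\mathbb L_F$, write $O_D=\bigcup_{U\in D}[U]$.

**Lemma 3.** Let $M$ be $V$, or some $L[r]$ with $F\cap M\in M$. Let $D\in M$ be dense in $\mathbb L_F\cap M$. There is an ordinal-valued function $\rho_D\in M$ on $\omega^{<\omega}$ such that:

- if $\rho_D(s)=0$, then $s$ is the stem of a member of $D$;
- if $\rho_D(s)>0$, then $Y_{D,s}=\{n:\rho_D(s^\frown n)<\rho_D(s)\}$ belongs to $F^+\cap M$.

Moreover, $O_D$ is $\tau_F$-dense in $V$.

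*Proof.* Work in $M$. Give rank $0$ to the stems of members of $D$. At stage $\alpha>0$, give rank $\alpha$ to every unranked node that has a positive set of previously ranked successors.

If a node never receives a rank, then the set of its successors that never receive one lies in $F$. Such a node would therefore be the stem of a condition with no ranked node above the stem. This contradicts the density of $D$.

Now let $T\in\mathbb L_F$ be in $V$. Positive sets meet all successor sets of $T$ above the stem. So we can move up from the stem inside $T$, decreasing the rank at each step, until we reach the stem of some $U\in D$. Then $T\cap U\in\mathbb L_F$. ∎

Call $x$ *generic over* $M=L[r]$ if $x\in O_D$ for all such $D$. Equivalently, $x\in O_{\mathcal A}$ for every maximal antichain $\mathcal A\in M$ of $\mathbb L_F\cap M$. Two conditions with a common branch intersect in a condition. So in this case $\{T\in\mathbb L_F\cap M:x\in[T]\}$ is an $M$-generic filter with generic real $x$.

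## 4. Proof of Theorem A

### Part 4

Assume $\mathsf{Inacc}$, and let $A$ be defined by a $\Sigma^1_2$ formula $\psi$. Choose $M=L[r]$ containing its parameter, with $F\cap M\in M$. By the ccc in $M$, the maximal antichains of $M$ are coded by reals of $M$, so there are only countably many. By Lemma 3, the reals generic over $M$ form a $\tau_F$-comeager set.

On that set, by Shoenfield absoluteness and the forcing theorem, $A$ agrees with the $\tau_F$-open set
$$\bigcup\{[T]:T\in\mathbb L_F\cap M,\ M\models T\Vdash\psi(\dot x)\}.$$
Hence $A$ is measurable.

Conversely, assume $\Sigma^1_2(\mathbb L_F)$. By Theorem C and (F2), $W_F$ is $\mathbb L_{F^+}$-measurable. Take the sets from Lemma 2 and reindex them as $J_t$, $t\in2^{<\omega}$. The sets $Z_y=\bigcup_nJ_{y\restriction n}$, for $y\in2^\omega$, are positive and pairwise almost disjoint. We now follow the method of Łabędzki and Repický [LR], also used in [Kh].

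Fix $r$. Each set $E_y=\{x:\operatorname{ran}(x)\cap Z_y=\emptyset\}$ is $\tau_F$-nowhere dense. By Lemma 1(b), there are dense sets $D_k\subseteq\mathbb L_F$ such that
$$E_y\cap\bigcap_kO_{D_k}=\emptyset\qquad\text{for all }y\in2^\omega\cap L[r].\tag{1}$$

Suppose $2^\omega\cap L[r]$ is uncountable. For each positive $Y$, at most one $y$ satisfies $Y\setminus Z_y\in F^-$. So we can choose $y\in2^\omega\cap L[r]$ such that $\omega\setminus Z_y$ and all the sets $Y_{D_k,s}\setminus Z_y$ are positive.

We build conditions $T^0\ge T^1\ge\cdots$ whose stems have no entry in $Z_y$, starting with $T^0=\omega^{<\omega}$. Given $T^k$, extend its stem inside $T^k$ by one entry outside $Z_y$. Continue inside $T^k$ with entries outside $Z_y$ that decrease $\rho_{D_k}$, until the stem of some $U\in D_k$ is reached. Put $T^{k+1}=T^k\cap U$.

The union of the stems belongs to $E_y\cap\bigcap_kO_{D_k}$, contradicting (1). So $\mathsf{Inacc}$ holds. ∎

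### Reduction for parts 1–3

Under $\mathsf{Inacc}$, all three left-hand sides hold, by part 4 and Theorem C. The right-hand sides hold too, since each $L[r]$ has countably many reals. This is clear for $\mathsf{Dom}$ and $\mathsf{Coh}$. For the others, enumerate $F\cap L[r]$ as $(a_n)$, and enumerate $F^+\cap L[r]$ as $(b_n)$ with each set repeated infinitely often. The sets $X\cap a_0\cap\dots\cap a_n$ witness $\mathsf{Pos}(F)$, which implies $\mathsf{Pt}(F)$. An increasing sequence of points $c_n\in b_n\cap a_0\cap\dots\cap a_n$ witnesses $\mathsf{Sep}(F)$.

We may therefore assume that $\mathsf{Inacc}$ fails. Call $M=L[r]$ *suitable* if $\omega_1^M=\omega_1$ and $F\cap M\in M$. By (F4), every real belongs to a suitable model.

### Parts 1 and 2: necessity

Fix a suitable $M=L[r]$ and a set $X\in F^+$. Since $F$ is $\Sigma^1_2$, so is $\Phi\cap M$. Hence Lemma 1 applies to
$$N_M=\bigcup_{\varphi\in\Phi\cap M}N_\varphi .$$

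Assume $\Delta^1_2(\mathbb L_{F^+})$. The closed set $X^\omega$ is not small, so there is $x\in X^\omega\setminus N_M$. Taking $\varphi$ constant shows that the singletons $\{x(n)\}$ converge over $M$. Taking $\varphi(s)=\omega\setminus f(|s|)$, for $f\in\omega^\omega\cap M$, shows that $x$ is dominating over $M$. This proves $\mathsf{Pt}(F)$ and $\mathsf{Dom}$.

Now assume $\Sigma^1_2(\mathbb L_{F^+})$. Then $N_M$ is small, so some $S\le X^{<\omega}$ satisfies $[S]\cap N_M=\emptyset$. For $s\in S$ above the stem and $n\ge|s|$, put
$$Y^s_n=\{x(n):x\in[S_s]\}.$$
This is a subset of $X$. It is positive because it contains a successor set of $S$ above the stem. The following claim therefore proves $\mathsf{Pos}(F)$.

**Claim.** For some $s$, the sequence $(Y^s_n)_{n\ge|s|}$ converges over $M$.

Suppose not. For each $s$, choose $a_s\in F\cap M$ such that $Y^s_n\not\subseteq a_s$ for infinitely many $n$. All the $a_s$ lie in a single $L_\gamma[r]$ with $\gamma<\omega_1$. Since $M$ is suitable, it contains an enumeration $(b_k)_{k\in\omega}$ of $F\cap L_\gamma[r]$. Define $\varphi\in\Phi\cap M$ by
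$$\varphi(t)=\bigcap_{k\le|t|}b_k .$$

Given $s\in S$ above the stem, let $a_s=b_k$. Choose $n\ge\max(k,|s|)$ and $x\in[S_s]$ with $x(n)\notin a_s$. Then $t=x{\restriction}(n+1)$ is a proper extension of $s$ in $S$, and $t(n)\notin\varphi(t{\restriction}n)$. Repeating this step produces a branch of $S$ in $N_\varphi$, a contradiction. ∎

### Parts 1 and 2: sufficiency

Fix $T\in\mathbb L_{F^+}$ and a set $A$, which is $\Sigma^1_2$ in part 1 and $\Delta^1_2$ in part 2. Choose a suitable $M=L[r]$ containing $T$ and the parameter of a $\Sigma^1_2$ definition of $A$. In part 2, include such a parameter for the complement of $A$ as well.

We first show:

$(*)$ *If $A'$ is $\Sigma^1_2$ with parameter in $M$, and $A'\cap[T]\not\subseteq N_M$, then $[U]\subseteq A'$ for some $U\le T$.*

Take $x\in(A'\cap[T])\setminus N_M$. By (F5), there is a Borel set $B$ coded in $M$ with $x\in B\subseteq A'\cap[T]$. Apply (F3) inside $M$. It gives either $\varphi\in\Phi\cap M$ with $B\subseteq N_\varphi$, or $U\in\mathbb L_{F^+}\cap M$ with $[U]\subseteq B$. Either inclusion is $\Pi^1_1$ in the codes, so it holds in $V$. The point $x$ excludes the first alternative, which proves $(*)$.

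For each $s\in T$ above the stem, choose a sequence $(Y^s_n)_n$ of subsets of $\operatorname{Succ}_T(s)$ converging over $M$. Use positive sets in part 1 and singletons in part 2. For $\varphi\in\Phi\cap M$, let
$$g_\varphi(s)=\min\{m:\forall n\ge m\ \ Y^s_n\subseteq\varphi(s)\}.$$
All these functions belong to $L[r']$, where $r'$ codes $r$ and the array $(Y_n^s)$. By $\mathsf{Dom}$, there is $h$ such that, for each $\varphi\in\Phi\cap M$, we have $h(s)\ge g_\varphi(s)$ for all but finitely many $s$.

Build $S\subseteq T$ from the stem of $T$ by setting $\operatorname{Succ}_S(s)=Y^s_{h(s)}$. Then $[S]\cap N_M=\emptyset$.

In part 1, $S$ is a condition. Either $[S]\cap A=\emptyset$, or $(*)$ gives $U\le T$ with $[U]\subseteq A$.

In part 2, $S$ has a single branch $x$. Apply $(*)$ to whichever of $A$ and its complement contains $x$. ∎

*Remark.* The sequence in $\mathsf{Pos}(F)$ cannot be replaced by a single positive pseudointersection. Let $F^-=\mathrm{Fin}\times\mathrm{Fin}$, the ideal of subsets of $\omega^2$ with only finitely many infinite columns. Then $F\cap L$ never has a positive pseudointersection. However, if $d$ is dominating over $L[r]$ and $X$ is positive, the positive sets $\{(k,j)\in X:k\ge n,\ j\ge d(k)\}$ converge over $L[r]$. So for this filter $\Sigma^1_2(\mathbb L_{F^+})\Leftrightarrow\mathsf{Dom}$.

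### Part 3: necessity

Assume $\Delta^1_2(\mathbb L_F)$. Theorem C gives $\Delta^1_2(\mathbb L_{F^+})$, and hence $\mathsf{Dom}$. Since $W_F$ is $\Delta^1_2$, Lemma 2 gives a set $Z$ such that both $Z$ and $\omega\setminus Z$ are positive.

The stem of any condition in $\mathbb L_F$ can be extended following any finite pattern of membership in $Z$. So $\{x:\chi_Z\circ x\in K\}$ is $\tau_F$-nowhere dense for each closed nowhere dense $K\subseteq2^\omega$. Lemma 1(a), applied to the codes in $L[r]$ of such sets $K$, gives $x$ with $\chi_Z\circ x$ Cohen over $L[r]$.

Both $F\cap L[r]$ and $F^+\cap L[r]$ are $\Sigma^1_2$. So Lemma 1(a) also gives an $x$ outside all the nowhere dense sets
$$\{x:\exists^\infty n\ x(n)\notin a\}\quad(a\in F\cap L[r]),\qquad \{x:\operatorname{ran}(x)\cap b=\emptyset\}\quad(b\in F^+\cap L[r]).$$
Since $F^+\cap L[r]$ is closed under finite changes, $\operatorname{ran}(x)$ witnesses $\mathsf{Sep}(F)$. ∎

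### Part 3: sufficiency

Fix $T\in\mathbb L_F$ and a $\Delta^1_2$ set $A$. Choose a suitable $M=L[r]$ containing $T$ and parameters for $A$ and its complement. We first find $x\in[T]$ generic over $M$, using Truss's idea of combining a dominating real with a Cohen real.

Let $C$ witness $\mathsf{Sep}(F)$ over $M$. By $\mathsf{Dom}$ over $L[r,C]$, there is $h$ such that, for each $\varphi\in\Phi\cap M$, we have $C\setminus h(s)\subseteq\varphi(s)$ for all but finitely many $s$. Build $H\subseteq T$ from the stem of $T$ by
$$\operatorname{Succ}_H(s)=(C\cap\operatorname{Succ}_T(s))\setminus h(s).$$
These sets are cofinite in $C$. Let $x$ be a Cohen-generic branch of $H$ over $L[r,H]$.

Let $D\in M$ be dense in $\mathbb L_F\cap M$. In $M$, choose $U^t\in D$ with stem $t$ for each $t$ with $\rho_D(t)=0$. Put
$$\varphi(s)=\bigcap\{\operatorname{Succ}_{U^t}(s):t\subseteq s,\ \rho_D(t)=0,\ s\in U^t\},$$
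where the empty intersection is $\omega$. Then $\varphi\in\Phi\cap M$.

Choose $m\ge|\operatorname{stem}(T)|$ such that $\operatorname{Succ}_H(s)\subseteq\varphi(s)$ for all $s\in H$ of length at least $m$. If $t\in H$ has rank zero and length at least $m$, induction on length gives $H_t\subseteq U^t$. Such nodes $t$ are dense in $H$, because each $Y_{D,s}$ meets $C$ in an infinite set. So $x$ passes through one of them, and $x\in O_D$. Thus $x$ is generic over $M$.

By symmetry, assume $x\in A$. By (F5), take a Borel set $B$ coded in $M$ with $x\in B\subseteq A$. By genericity, there is $U\le T$ in $M$ with $x\in[U]$ such that, in $M$, the set $B$ is meager or comeager in $[U]$. So $M$ contains a sequence of countable maximal antichains $\mathcal A_k$ such that, in $M$, the Borel set
$$G=[U]\cap\bigcap_kO_{\mathcal A_k}$$
is disjoint from or contained in $B$. This remains true in $V$ by $\Pi^1_1$ absoluteness. Since $x\in G\cap B$, we get $G\subseteq B\subseteq A$. By Lemma 3, $G$ is comeager in $[U]$ in $V$. Hence $[U]\setminus A$ is small. ∎

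## 5. Proof of Theorem B

### Part 1

We use a Borel version of Pospíšil's independent-family construction. Ideals of this kind, including $\Sigma^0_4$ ones, were studied for a different purpose by Guzmán and Hrušák [GH].

Let $\Omega$ be the countable set of clopen subsets of $2^\omega$. For $x\in2^\omega$ and $K\subseteq2^\omega$, put
$$A_x=\{U\in\Omega:x\in U\},\qquad B_K=\{U\in\Omega:U\cap K=\emptyset\}.$$
For $m,l\ge1$, let $\mathcal C_{m,l}$ consist of the sets $Y\subseteq\Omega$ such that
$$Y\subseteq\bigcup_{i<m}(A_{x_i}\cup B_{K_i})$$
for some points $x_i$ and some $l$-element sets $K_i$. Define $I=\bigcup_m\bigcap_l\mathcal C_{m,l}$.

The displayed inclusion is a closed condition on $Y$ and the finitely many points involved. Distinctness of the points listing each $K_i$ is an open condition. So $\mathcal C_{m,l}$ is a projection of a $\sigma$-compact set and is $F_\sigma$. Hence $I$ is $\Sigma^0_4$.

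The family $I$ is closed under subsets and finite unions. It contains every $A_x$, and every $B_K$ with $K$ infinite, and hence all singletons.

It is also proper. Given points $x_i$ and $(m+1)$-element sets $K_i$ for $i<m$, choose $y_i\in K_i\setminus\{x_j:j<m\}$. A clopen set containing all the $y_i$ and none of the $x_j$ lies outside $\bigcup_{i<m}(A_{x_i}\cup B_{K_i})$. So $\Omega\notin\mathcal C_{m,m+1}$.

Let $F$ be the dual filter. For $Y\subseteq\Omega$, put $K(Y)=\{x:Y\cap A_x=\emptyset\}$. Since $Y\subseteq B_{K(Y)}$, the set $K(Y)$ is finite whenever $Y$ is positive. If positive sets $Y_n$ converge over $L[r]$, then
$$2^\omega\cap L[r]\subseteq\bigcup_nK(Y_n),$$
and the right-hand side is countable. So $\mathsf{Pos}(F)$ implies $\mathsf{Inacc}$, and by Theorem A(1) so does $\Sigma^1_2(\mathbb L_{F^+})$. The converse follows from Theorems A(4) and C. ∎

### Part 2

We use Bell's theorem [Be]: in a $\sigma$-centered poset, any family of fewer than $\mathfrak p$ dense sets is met by a filter.

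The Mathias–Prikry poset $\mathbb M_F$ is $\sigma$-centered. Its conditions are pairs $(s,a)$ with $s$ finite, $a\in F$ and $\max s<\min a$. We have $(t,b)\le(s,a)$ if $s\subseteq t\subseteq s\cup a$ and $b\subseteq a$.

Assume $\mathfrak p>\aleph_1$. Each $L[r]$ has at most $\aleph_1$ reals. Applying Bell's theorem to Hechler forcing, Cohen forcing and $\mathbb M_F$ gives $\mathsf{Dom}$, $\mathsf{Coh}$ and $\mathsf{Sep}(F)$. The assertion about $\Delta^1_2$ filters now follows from Theorems A(3) and C.

For $\Pi^0_4$ filters we need the following lemma. Its countable case is, to my recollection, due to Debs and Saint Raymond [DS]. We give a full proof.

**Lemma 4.** If $F$ is $\Pi^0_4$, every family $\mathcal F\subseteq F$ of size less than $\mathfrak p$ has a positive pseudointersection.

*Proof.* Write $I=F^-$.

**Step 1: countable families.** Suppose the conclusion fails for a countable family. Then there are sets $\omega=a_0\supseteq a_1\supseteq\cdots$ in $F$, with empty intersection, all of whose pseudointersections lie in $I$. The sets $P_k=a_k\setminus a_{k+1}$ belong to $I$ and partition $\omega$. It follows that
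$$Y\cap P_k\text{ is finite for all but finitely many }k\quad\Longrightarrow\quad Y\in I.\tag{2}$$

Let $\mathcal X_k$ be the topological sum of the compact space $\mathcal P(P_k)$ and a discrete space $\{\hat f:f\subseteq P_k\text{ finite}\}$. On the Polish space $\mathcal X=\prod_k\mathcal X_k$, define a continuous map $u:\mathcal X\to\mathcal P(\omega)$ by removing hats and taking the union of the coordinates.

A *box of length $l$* restricts each coordinate $k<l$ either to a nonempty clopen subset of $\mathcal P(P_k)$ or to one point $\hat f$, and leaves the other coordinates free. Boxes form a base of $\mathcal X$, and their images under $u$ are compact.

We claim that $u^{-1}[I]$ is comeager. Suppose not. Since the complement of $I$ is $\Sigma^0_4$, there is a set $H=\bigcap_n\bigcup_mK_{n,m}$ disjoint from $I$, with each $K_{n,m}$ closed, such that $u^{-1}[H]$ is comeager in some box $O^0$. Let $l_0$ be the length of $O^0$.

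We construct boxes $O^0\supseteq O^1\supseteq\cdots$ of increasing length, in which every restricted coordinate $k\ge l_0$ is restricted to a point $\hat f$. Given $O^n$, the Baire category theorem gives a longer box $O'\subseteq O^n$ and an $m$ with $u[O']\subseteq K_{n,m}$. Whenever a newly restricted coordinate of $O'$ is restricted to a clopen subset of $\mathcal P(P_k)$, choose a finite $f$ in that subset and replace the restriction by $\{\hat f\}$. The resulting box $O^{n+1}$ satisfies
$$O^{n+1}\subseteq O^n,\qquad u[O^{n+1}]\subseteq u[O']\subseteq K_{n,m}.$$

By compactness, there is $Y\in\bigcap_nu[O^n]$. Then $Y\in H$, and $Y\cap P_k$ is finite for all $k\ge l_0$. This contradicts (2) and proves the claim.

Now consider the Polish space
$$\mathcal Y=\prod_k\big(\mathbb Z_3\times[P_k]^{<\omega}\times\mathcal P(P_k)\big),$$
where the first two factors in each coordinate are discrete. For $i\in\mathbb Z_3$, define $\pi_i:\mathcal Y\to\mathcal X$ coordinatewise by
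$$(j,f,Z)\longmapsto\begin{cases}\hat f&\text{if }i=j,\\ Z&\text{if }i=j+1,\\ P_k\setminus Z&\text{if }i=j+2.\end{cases}$$
The coordinate maps are continuous open surjections, so each $\pi_i$ is continuous and open. Preimages of comeager sets under $\pi_i$ are therefore comeager. So some $y\in\mathcal Y$ has $u(\pi_i(y))\in I$ for all three $i$. These three sets cover $\omega$, a contradiction.

**Step 2: the general case.** Let $N$ be a countable elementary submodel of a large $H_\theta$, containing a Borel code for $F$. By Step 1, $F\cap N$ has a positive pseudointersection $Y$. We build two sets $C_0,C_1$, each $\mathbb M_F$-generic over $N$, with $Y\subseteq C_0\cup C_1$.

At each stage we have conditions $(s_0,a_0),(s_1,a_1)\in N$, an index $i<2$ and an integer $m$ such that
$$Y\cap m\subseteq s_0\cup s_1,\qquad Y\setminus m\subseteq a_i .$$
Start with both conditions equal to $(\emptyset,\omega)$ and with $i=m=0$. One stage consists of the following steps.

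1. Extend $(s_{1-i},a_{1-i})$ within $N$ into the next dense set of $N$ that it has to meet.
2. Choose $m'>m$ such that $Y\setminus m'$ is contained in the new $a_{1-i}$.
3. Replace $(s_i,a_i)$ by its extension $\big(s_i\cup(Y\cap[m,m')),\ a_i\setminus m'\big)$, which lies in $N$.
4. Replace $m$ by $m'$ and $i$ by $1-i$.

This produces $C_0$ and $C_1$ as required, and one of them is positive. Positivity is a Borel property coded in $N$. By absoluteness and the forcing theorem, there is $q\in\mathbb M_F\cap N$ such that every $N$-generic filter containing $q$ yields a positive set.

By Bell's theorem, take a filter $G\ni q$ that meets every maximal antichain in $N$ and each dense set $\{(s,b):b\subseteq a\}$ for $a\in\mathcal F$. These antichains are countable, hence are subsets of $N$. So $G\cap N$ is $N$-generic. Its generic set is positive and is almost contained in each $a\in\mathcal F$. ∎

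Now let $F$ be $\Pi^0_4$, let $X\in F^+$, and let $r$ be a real. Apply Lemma 4 to the filter on $X$ dual to the $\Pi^0_4$ ideal $F^-\cap\mathcal P(X)$. We obtain a positive $C\subseteq X$ almost contained in every member of $F\cap L[r]$. The sets $C\setminus n$ converge over $L[r]$. So $\mathsf{Pos}(F)$ holds, and Theorem A(1) gives $\Sigma^1_2(\mathbb L_{F^+})$. ∎

### Part 3

We use the following standard model, which rests on the Judah–Shelah preservation theorem for outer measure ([JS]; [BJ, §§6.3, 7.3, 7.6]).

> After the countable support iteration of length $\omega_2$ over $L$ that alternates Laver and random forcing, $\mathfrak b=\operatorname{cov}(\mathcal N)=\aleph_2$ and $2^\omega\cap L$ has outer measure one.

Work in this model. There are dominating and random reals over every $L[r]$. A countable product of finite probability spaces coded in an inner model is the image of coin-tossing measure under a Borel map coded in that model. So the assertions about random reals and outer measure transfer to such products.

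Let $F$ be dual to either of the ideals
$$I_0=\{A:\exists c\ \forall n\ \ |A\cap n|\le c\sqrt n\},\qquad I_1=\{A:|A\cap n|/n\to0\}.$$
Note that $I_0$ is $F_\sigma$ and $I_0\subseteq I_1$.

**$\mathsf{Pt}(F)$ holds.** For $I_1$, the argument is related to the bound $\min(\mathfrak b,\operatorname{cov}(\mathcal N))\le\operatorname{cov}^*(I_1)$ of [HH]. Given $r$ and $X\in F^+$, we choose integers $n_k$ with $X\cap n_k\ne\emptyset$ and
$$\sum_k\frac{|A\cap n_k|}{|X\cap n_k|}<\infty\qquad\text{for all }A\in F^-\cap L[r].\tag{3}$$

For $I_0$, choose $n_k\ge1$ with $|X\cap n_k|\ge2^k\sqrt{n_k}$.

For $I_1$, fix $\varepsilon>0$ below the upper density of $X$. Choose $n_k\ge1$ with $|X\cap n_k|\ge\varepsilon n_k$, so large that $(n_k)$ is dominating over $L[r]$. Each $A\in I_1\cap L[r]$ then satisfies $|A\cap n_k|\le2^{-k}n_k$ for almost all $k$, which gives (3).

Give $\prod_k(X\cap n_k)$ the product of the uniform measures, and let $x$ be random for this measure over $L[r,X,(n_k)]$. By (3) and the Borel–Cantelli lemma, each $A\in F^-\cap L[r]$ contains $x(k)$ for only finitely many $k$. So the singletons $\{x(k)\}$ converge over $L[r]$.

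**$\mathsf{Pos}(F)$ fails.** Form a random set $R\subseteq\omega$ by including each $m$ independently with probability $p_m=(m+1)^{-1/2}$. The mean and variance of $|R\cap4^k|$ are at most $2^{k+1}$. By Chebyshev's inequality,
$$\Pr\big(|R\cap4^k|>3\cdot2^k\big)\le2^{1-k}.$$
By Borel–Cantelli, $R\in I_0\subseteq F^-$ almost surely.

If $Y\in F^+$, then $Y\notin I_0$. So the sums $\sum_{m\in Y\cap n}p_m\ge|Y\cap n|/\sqrt n$ are unbounded, and $R$ meets $Y$ almost surely.

Given any positive sets $Y_n$, almost every $R$ therefore belongs to $F^-$ and meets every $Y_n$. Since the constructible reals have outer measure one, some such $R$ lies in $L$. Its complement shows that $(Y_n)$ does not converge over $L$.

By Theorem A, $\Delta^1_2(\mathbb L_{F^+})$ holds and $\Sigma^1_2(\mathbb L_{F^+})$ fails. ∎

### Part 4

Stay in the same model. Let $\Omega'$ be the set of clopen subsets of $2^\omega$ of measure $1/2$. Solecki's $F_\sigma$ ideal $\mathcal S$ on $\Omega'$ [So] is generated by the sets $\{U\in\Omega':x\in U\}$ for $x\in2^\omega$. Let $F$ be the $F_\sigma$ filter on $\omega\sqcup\Omega'$ dual to $\mathrm{Fin}\oplus\mathcal S$.

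The first summand is a pseudointersection of all of $F$, and $\mathsf{Dom}$ holds. So the condition in (K3) is satisfied.

The set $\Omega'$ is positive. Suppose that singletons $\{U_n\}\subseteq\Omega'$ converge over $L$. Then $\limsup_nU_n$ contains no constructible real. This is impossible, because that set has measure at least $1/2$. So $\mathsf{Pt}(F)$ fails, and by Theorem A(2) so does $\Delta^1_2(\mathbb L_{F^+})$. ∎

## 6. Consequences

**Corollary 5.** The statement "$\Sigma^1_2(\mathbb L_{F^+})$ for every $\Pi^0_4$ filter" is equiconsistent with ZFC. The same statement for $\Sigma^0_4$ filters is equivalent to $\mathsf{Inacc}$, and so is equiconsistent with an inaccessible cardinal.

*Proof.* The first assertion follows from Theorem B(2). The second follows from Theorems B(1), A(4) and C. ∎

**Corollary 6.** If ZFC is consistent, the implications among the four statements that are provable for all Borel filters are exactly those generated by the diagram
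$$\begin{array}{ccc}\Sigma^1_2(\mathbb L_F)&\Longrightarrow&\Sigma^1_2(\mathbb L_{F^+})\\ \Downarrow&&\Downarrow\\ \Delta^1_2(\mathbb L_F)&\Longrightarrow&\Delta^1_2(\mathbb L_{F^+}).\end{array}$$

*Proof.* The vertical arrows are trivial, and the horizontal ones follow from Theorem C. Any further implication would make $\Sigma^1_2(\mathbb L_{F^+})$ and $\Delta^1_2(\mathbb L_F)$ comparable.

In a ccc extension of $L$ with $\mathfrak p>\aleph_1$, the filter of Theorem B(1) satisfies $\Delta^1_2(\mathbb L_F)$ but not $\Sigma^1_2(\mathbb L_{F^+})$.

In the model of Theorem B(3) there is no Cohen real over $L$, since one would make $2^\omega\cap L$ null. There the cofinite filter satisfies $\Sigma^1_2(\mathbb L_{F^+})$ but not $\Delta^1_2(\mathbb L_F)$. ∎
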